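\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newcommand{\mca}[1]{{\mathscr{#1}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\var}{var}
\begin{document}
\pagestyle{plain}

\title{Inradius and sharp length estimates for periodic billiard trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37C83, Secondary: 58E05, 52A40}

\begin{abstract}
We prove that every smoothly bounded domain $\Omega\subset\R^n$ with compact closure carries a periodic billiard trajectory with at most $n+1$ bounce times and length at most $(\sqrt2+o(1))\,n\,r(\Omega)$, where $r(\Omega)$ is the inradius, and that $\sqrt2$ cannot be replaced by a smaller number. For $n=2$ and $n=3$ we find the best constants exactly: they are $3\sqrt3$ and $8\sqrt6/3$. We also improve the estimate $2(n+1)r(\Omega)$ of K.~Irie in every dimension $n\ge2$. The proof uses loop space homology and rational chain maps which replace simplices by short closed polygons.
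\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper, $\Omega\subset\R^n$ is a bounded domain with smooth boundary, $\nu$ is the outer unit normal of $\partial\Omega$, and $S^1:=\R/\Z$. We call a nonconstant continuous loop $\gamma:S^1\to\bar\Omega$ a \textit{periodic billiard trajectory} if the following hold for some finite set $\mca B\subset S^1$, the set of \textit{bounce times}:
\begin{itemize}
\item $\gamma$ is affine on each component of $S^1\setminus\mca B$.
\item If $t\in\mca B$, then $\gamma(t)\in\partial\Omega$ and, with $\nu=\nu(\gamma(t))$,
\[
\dot\gamma(t^+)=\dot\gamma(t^-)-2\langle\dot\gamma(t^-),\nu\rangle\nu,\qquad \langle\dot\gamma(t^-),\nu\rangle\ne0 .
\]
\end{itemize}
We write $|\gamma|$ for the length of a loop $\gamma$, and set
\[
r(\Omega):=\max_{x\in\bar\Omega}\dist(x,\partial\Omega),\qquad s_n:=(n+1)\sqrt{2+2/n}.
\]
Thus $s_n$ is the length of a closed polygon which visits once each vertex of a regular simplex inscribed in the unit sphere of $\R^n$. Our main results are the next two theorems.

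\begin{thm}\label{mainthm}
Every bounded domain $\Omega\subset\R^n$ with smooth boundary carries a periodic billiard trajectory $\gamma$ which has at most $n+1$ bounce times and satisfies
\[
|\gamma|\le\kappa_n\,r(\Omega).
\]
Here $\kappa_n$ depends only on $n$ and has the following properties:
\begin{enumerate}
\item[(1)] $\kappa_n\le\sqrt2\,n+O(n/\log\log n)$ as $n\to\infty$.
\item[(2)] $\kappa_2\le s_2=3\sqrt3$ and $\kappa_3\le s_3=8\sqrt6/3$.
\item[(3)] $\kappa_n\le2(n+1)-(4-2\sqrt3)\lfloor(n+1)/3\rfloor$ for every $n\ge1$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:lower}
For any $n\ge1$ and $c<s_n$, there is a star-shaped bounded domain $\Omega\subset\R^n$ with smooth boundary on which every periodic billiard trajectory, with any number of bounce times, is longer than $c\,r(\Omega)$.
\end{thm}

Let $C_n$ be the best constant in the inequality $|\gamma|\le C_nr(\Omega)$ of theorem \ref{mainthm}. The two theorems give $s_n\le C_n\le\kappa_n$, and hence the following.

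\begin{cor}
$C_2=3\sqrt3$, $C_3=8\sqrt6/3$ and $\lim_{n\to\infty}C_n/n=\sqrt2$. The same holds if the restriction on the number of bounce times is dropped.
\end{cor}

\begin{rem}
Benci and Giannoni \cite{BG} found periodic trajectories with at most $n+1$ bounce times. Length estimates by the volume and by the diameter of $\Omega$ were given by Viterbo \cite{V} and by Albers and Mazzucchelli \cite{AM}, respectively.

The estimate by the inradius is due to Irie. The main theorem of \cite{I1} states that $C_n<\infty$. The best bound known to us before the present paper is $C_n\le2(n+1)$. It was proved for convex domains by Artstein-Avidan and Ostrover \cite{AO}, for all domains by Irie \cite{I2}, and for Riemannian manifolds with boundary in \cite{I3}. Sharpness is discussed in \cite[remark 1.5]{I3}, where the length estimate is seen to be optimal for a segment. Theorem \ref{mainthm} shows that for domains in $\R^n$ it is optimal in no other dimension.

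In the plane, $3\sqrt3$ is also the ratio for the classical Fagnano orbit of an equilateral triangle. In high dimensions, on the other hand, convex domains are far from extremal. Their width is at most $2\sqrt{n+1}\,r(\Omega)$ by Steinhagen's inequality \cite{St}, so they carry a trajectory with two bounce times and length at most $4\sqrt{n+1}\,r(\Omega)$.

We have not determined $C_n$ for any single $n\ge4$. In particular, we do not know whether $C_n=s_n$ for all $n$.
\end{rem}

The constant $\kappa_n$ is defined by a combinatorial problem (definition \ref{defn:kappa}). Suppose that the vertices of a simplicial complex are labelled by vectors in the unit ball. We wish to replace each simplex, compatibly with the boundary operator, by a rational combination of sequences of its vertices, so that the labels of each sequence form a short closed polygon. Then $\kappa_n$ is the least perimeter which can be guaranteed for $n$-simplices. Theorem \ref{mainthm} splits into two statements:
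\begin{enumerate}
\item[(A)] $\kappa_n$ satisfies (1), (2) and (3).
\item[(B)] $\Omega$ carries a periodic billiard trajectory with at most $n+1$ bounce times and length at most $\kappa_nr(\Omega)$.
\end{enumerate}
For (B) we follow the strategy of \cite{I2,I3}, which recalls Gromov's filling radius argument \cite{Gr}: over a fine triangulation one builds a family of short loops, each of which meets the complement of $\Omega$. The trivial estimate $\kappa_n\le2(n+1)$ then recovers Irie's bound. The new contributions are (A) and theorem \ref{thm:lower}.

The paper is arranged as follows. Section 2 quotes the existence criterion of \cite{I3} and adapts it to loops in $\R^n$. In section 3 we define $\kappa_n$ and prove (2) and (3). Section 4, the central part of the paper, proves (1). Statement (B) is proved in section 5, and theorem \ref{thm:lower} in section 6, which does not use sections 3--5. The appendix contains the proofs of two routine lemmas.

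\section{Loop space homology}

Let $\Lambda:=W^{1,2}(S^1,\R^n)$. We identify points of $\R^n$ with constant loops, and denote by $\Lambda(\bar\Omega)$ the subspace of loops in $\bar\Omega$. Put $F:=\R^n\setminus\Omega$, and for $a,\delta>0$ put
\begin{align*}
\Lambda^a&:=\{\gamma\in\Lambda\mid\|\dot\gamma\|_{L^2}<a\},\\
X&:=\{\gamma\in\Lambda\mid\gamma(S^1)\cap F\ne\emptyset\},\\
X_\delta&:=\{\gamma\in\Lambda\mid\dist(\gamma(S^1),F)<\delta\}.
\end{align*}
The sets $\Lambda^a$ and $X_\delta$ are open, and $X$ is a closed set contained in $X_\delta$. We use the following result of Irie, stated here for the manifold $\bar\Omega$ and the energy levels $a^2/2$, $b^2/2$.

\begin{thm}[{\cite[theorem 1.2 (ii)]{I3}}]\label{thm:irie}
Let $0<a<b$ and $j\ge0$. Suppose that
\[
\varprojlim_{\delta\to0}H_j\bigl((\Lambda^b\cup X_\delta)\cap\Lambda(\bar\Omega),\,(\Lambda^a\cup X_\delta)\cap\Lambda(\bar\Omega);\Z\bigr)\ne0 .
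\]
Then $\Omega$ carries a periodic billiard trajectory with at most $j$ bounce times and length in $[a,b]$.
\end{thm}

\begin{cor}\label{cor:criterion}
Let $x_0\in\Omega$, $0<a<\dist(x_0,F)$ and $b>a$. Let $z$ be a rational singular $n$-chain in $\R^n$, and $y$ a rational singular $(n+1)$-chain in $\Lambda^b$. Assume the following:
\begin{enumerate}
\item[(i)] $\partial z$ lies in $F$, and $[z]\ne0$ in $H_n(\R^n,\R^n\setminus\{x_0\};\Q)$.
\item[(ii)] $\partial y-z$ lies in $X$.
\end{enumerate}
Then $\Omega$ carries a periodic billiard trajectory with at most $n+1$ bounce times and length in $[a,b]$.
\end{cor}
\begin{proof}
After clearing denominators, $y$ and $z$ are integral. The chain $y$ defines classes in $H_{n+1}(\Lambda^b\cup X_\delta,\Lambda^a\cup X_\delta)$ which are compatible as $\delta\to0$. If $a+\delta<\dist(x_0,F)$, no loop in $\Lambda^a\cap X_\delta$ passes through $x_0$. The connecting map of the triple, excision, and evaluation at $0\in S^1$ then give
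\begin{align*}
H_{n+1}(\Lambda^b\cup X_\delta,\Lambda^a\cup X_\delta)&\to H_n(\Lambda^a\cup X_\delta,X_\delta)\\
&\cong H_n(\Lambda^a,\Lambda^a\cap X_\delta)\to H_n(\R^n,\R^n\setminus\{x_0\}).
\end{align*}
This composition sends $[y]$ to $[z]\ne0$. So $y$ defines a nonzero element of the inverse limit.

The pair $(\Lambda^b\cup X_\delta,\Lambda^a\cup X_\delta)$ and its intersection with $\Lambda(\bar\Omega)$ become equal when $X$ is removed. By excision, the inclusion between them is an isomorphism on homology. Hence theorem \ref{thm:irie} applies with $j=n+1$.
\end{proof}

A periodic billiard trajectory has constant speed $|\gamma|$, and as a distribution it satisfies
\begin{equation}\label{eq:jump}
\ddot\gamma=-\sum_{t\in\mca B}c_t\,\nu(\gamma(t))\,\delta_t,\qquad0<c_t\le2|\gamma|,
\end{equation}
where $\delta_t$ is the Dirac mass at $t$. The next two lemmas are proved in the appendix.

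\begin{lem}\label{lem:compact}
Let $(\gamma_i)_i$ be periodic billiard trajectories on $\Omega$ with at most $m$ bounce times, and let $|\gamma_i|\to L>0$. Then $\Omega$ carries a periodic billiard trajectory of length $L$ with at most $m$ bounce times.
\end{lem}

\begin{lem}\label{lem:reparam}
Let $\mca L\subset\Lambda$ be a set of loops of length at most $L$ with a common Lipschitz constant, and let $\ep>0$. Then there is a continuous map $R:\mca L\to\Lambda^{L+\ep}$ such that $R\gamma$ and $\gamma$ have the same image for every $\gamma\in\mca L$.
\end{lem}

\section{Selections and the constant $\kappa_n$}

\subsection{Definitions and a gluing lemma}

A \textit{word} in a set $V$ is a finite sequence $w=v_0\cdots v_m$ of elements of $V$, with repetitions allowed. Its degree is $\deg w:=m$, and the empty word has degree $-1$. Let $W_m(V)$ be the $\Q$-vector space whose basis is the set of words of degree $m$. A word \textit{occurs} in a chain if its coefficient is nonzero. With
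\[
\partial(v_0\cdots v_m):=\sum_{i=0}^m(-1)^iv_0\cdots\widehat{v_i}\cdots v_m,
\]
$W_*(V)$ is an augmented chain complex, and concatenation satisfies
\begin{equation}\label{eq:leibniz}
\partial(ww')=(\partial w)w'+(-1)^{\deg w+1}w\,\partial w'.
\end{equation}
Chain maps between augmented complexes are always required to be the identity of $\Q$ in degree $-1$.

Let $V$ be finite, and let $\mca P$ be a family of nonempty subsets of $V$. A \textit{flag} is a word $S_0\cdots S_m$ in $\mca P$ with $S_0\subsetneq\dots\subsetneq S_m$. The flags, including the empty one, span a subcomplex $C_*(\mca P)\subset W_*(\mca P)$. We denote by $\mca P_n(V)$ the family of all nonempty subsets of $V$ with at most $n+1$ elements.

\begin{defn}
A \textit{selection} on $\mca P$ is a chain map $f:C_*(\mca P)\to W_*(V)$ such that $f(S_0\cdots S_m)\in W_m(S_m)$ for every nonempty flag.
\end{defn}

For example, any choice of elements $v(S)\in S$ gives a selection
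\begin{equation}\label{eq:f0}
f_0(S_0\cdots S_m):=v(S_0)\cdots v(S_m).
\end{equation}

Let $B^n\subset\R^n$ be the closed unit ball. Given a map $u:V\to B^n$, the \textit{length} and the \textit{perimeter} of a nonempty word $w=v_0\cdots v_m$ are
\[
\ell(w):=\sum_{i=1}^m|u(v_i)-u(v_{i-1})|,\qquad\per(w):=\ell(w)+|u(v_0)-u(v_m)|.
\]
For nonempty words $w_1,\dots,w_q$ we clearly have
\begin{equation}\label{eq:concat}
\per(w_1\cdots w_q)\le\sum_{i=1}^q\bigl(\ell(w_i)+2\bigr).
\end{equation}

\begin{defn}\label{defn:kappa}
$\kappa_n$ is the infimum of all $L\ge1$ with the following property. For every finite set $V$ and every map $u:V\to B^n$, there is a selection $f$ on $\mca P_n(V)$ such that $\per(w)\le L$ whenever $\sigma$ is a flag of degree $n$ and $w$ occurs in $f(\sigma)$.
\end{defn}

Selections can be constructed piece by piece.

\begin{lem}\label{lem:glue}
Let $\phi$ be a map from $\mca P$ to a totally ordered set, such that $S\subset T$ implies $\phi(S)\le\phi(T)$. Let $\mca Q_1,\dots,\mca Q_q$ be its nonempty fibers in increasing order, and let $f_i$ be a selection on $\mca Q_i$. Every flag in $\mca P$ is uniquely a product $\sigma=\sigma_1\cdots\sigma_q$, where $\sigma_i$ is a possibly empty flag in $\mca Q_i$, and
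\[
f(\sigma):=f_1(\sigma_1)\cdots f_q(\sigma_q)
\]
defines a selection on $\mca P$.
\end{lem}
\begin{proof}
The decomposition exists because $\phi$ is nondecreasing along a flag. Each $f_i$ preserves degrees and commutes with $\partial$, so $f$ commutes with $\partial$ by (\ref{eq:leibniz}). All letters in $f(\sigma)$ belong to the largest member of $\sigma$.
\end{proof}

\subsection{Estimates by reversal of words}

In this subsection we prove (2) and (3) of theorem \ref{mainthm}. Fix $u:V\to B^n$. Permutations act on words by permuting positions. We start with the computation familiar from Jung's theorem.

\begin{lem}\label{lem:average}
For every word $w$ of degree $m\ge1$ there is a permutation $\pi$ with $\per(\pi w)\le s_m$. Every word of degree $2$ has perimeter at most $3\sqrt3$.
\end{lem}
\begin{proof}
For $u_0,\dots,u_m\in B^n$,
\[
\sum_{i<j}|u_i-u_j|^2=(m+1)\sum_i|u_i|^2-\Bigl|\sum_iu_i\Bigr|^2\le(m+1)^2 .
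\]
By the Cauchy--Schwarz inequality, the mean of $|u_i-u_j|$ over $i<j$ is at most $\sqrt{2+2/m}$. So the mean of $\per(\pi w)$ over all $\pi$ is at most $s_m$. For $m=2$ the perimeter does not depend on $\pi$.
\end{proof}

We use two standard chain maps $W_*(V)\to W_*(V)$. On $w=v_0\cdots v_m$ they are given by
\[
[w]:=\frac12\bigl(w+(-1)^{m(m+1)/2}v_m\cdots v_0\bigr),\qquad
\langle w\rangle:=\frac1{(m+1)!}\sum_\pi\sgn(\pi)\,\pi w .
\]
For $a,b,c\in V$ we have
\begin{equation}\label{eq:brackets}
[ab]=-[ba],\qquad[aba]=0,\qquad\langle abc\rangle=\tfrac13\bigl([abc]+[bca]+[cab]\bigr).
\end{equation}

\begin{prop}\label{prop:low}
$\kappa_2\le s_2$ and $\kappa_3\le s_3$.
\end{prop}
\begin{proof}
For $n=2$, use the selection $f_0$ of (\ref{eq:f0}) and lemma \ref{lem:average}.

Let $n=3$. Define a linear map $E:W_2(V)\to W_3(V)$ by
\[
E(abc):=\tfrac13\bigl([abca]-[cabc]\bigr).
\]
By (\ref{eq:brackets}), $\partial[abca]=[bca]-[abc]$ and $\partial[cabc]=[abc]-[cab]$. Therefore $\partial E(x)=\langle x\rangle-[x]$ for all $x\in W_2(V)$. Each word occurring in $E(abc)$ has the same perimeter as $abc$, which is at most $3\sqrt3<s_3$.

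Put $g(w):=\langle w\rangle$ if $\deg w\le2$. If $\deg w=3$, choose $\pi$ with $\per(\pi w)\le s_3$ and put
\[
g(w):=\sgn(\pi)\bigl([\pi w]+E(\partial(\pi w))\bigr).
\]
Then
\[
\partial g(w)=\sgn(\pi)\langle\partial(\pi w)\rangle=\sgn(\pi)\,\partial\langle\pi w\rangle=\partial\langle w\rangle=g(\partial w).
\]
So $g$ is a chain map in degrees $\le3$, and it introduces no new letters. Hence $g\circ f_0$ is a selection on $\mca P_3(V)$. Its words of degree $3$ have perimeter at most $s_3$.
\end{proof}

\begin{prop}\label{prop:explicit}
$\kappa_n\le2(n+1)-(4-2\sqrt3)\lfloor(n+1)/3\rfloor$.
\end{prop}
\begin{proof}
Put $g(w):=[w]$ if $\deg w\le1$. If $\deg w=2$, choose a cyclic rotation $w'$ of $w$ with $\ell(w')\le\frac23\per(w)\le2\sqrt3$, and put $g(w):=[w']$. Since $\partial[abc]=[ab]+[bc]+[ca]$ is invariant under rotation, $g$ is a chain map in degrees $\le2$.

Let $\phi(S):=\lceil\sharp S/3\rceil$ on $\mca P_n(V)$. Flags in a fiber of $\phi$ have degree at most $2$, so $g\circ f_0$ is a selection on each fiber. Glue these selections by lemma \ref{lem:glue}. A flag of degree $n$ splits into $\lfloor(n+1)/3\rfloor$ pieces with three members, and possibly one shorter piece. In (\ref{eq:concat}), each piece with three members contributes at most $2\sqrt3+2$, and the shorter piece contributes at most $2$ for each of its members.
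\end{proof}

\section{Asymptotic estimate of $\kappa_n$}

This section completes the proof of (A) by establishing the following result.

\begin{thm}\label{thm:asymptotic}
For an integer $k\ge1$, put
\[
N:=7k^44^k,\qquad M:=(2N)^{2N^2},\qquad A_k:=2M(k+1)(2\sqrt2\,k+8).
\]
Then $\kappa_n\le(\sqrt2+4/k)\,n+A_k$ for all $n$. Consequently
\[
\kappa_n\le\sqrt2\,n+O(n/\log\log n).
\]
\end{thm}

We fix $k$, $n$ and $u:V\to B^n$, and put $\delta:=1/k$.

Here is the idea. Since $|x-y|^2\le2-2\langle x,y\rangle$ on $B^n$, we want words in which the inner product of consecutive labels is almost nonnegative on average. We first use as letters probability measures on $V$ with small variance in every direction, whose barycenters have nearly the least possible norm, say $\sqrt t$. Two such measures are joined by an edge if the inner product of their barycenters is close to $t$. The resulting graph has boundedly many components (4.1). By averaging over the components, we arrange that about half of the steps of a word follow edges (4.2). The other steps have inner product at least $-t$, so the two contributions cancel. Finally we replace the measures by points of their supports (4.3).

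\subsection{Graphs of measures}

For a probability measure $\mu$ on $V$, put
\[
c_\mu:=\int u\,d\mu,\qquad\var(\mu):=\max_{e\in B^n}\int\langle u-c_\mu,e\rangle^2\,d\mu .
\]
For an integer $j\ge0$ let $t_j:=1-j\delta$. For nonempty $S\subset V$, let
\[
Z_j(S):=\bigl\{\mu\bigm|\supp\mu\subset S,\ |c_\mu|^2\le t_j,\ \var(\mu)\le3j/N\bigr\}.
\]
We regard $Z_j(S)$ as a graph, possibly infinite, in which distinct $\mu,\mu'$ are adjacent if and only if
\begin{equation}\label{eq:adjacent}
\langle c_\mu,c_{\mu'}\rangle>t_j-2\delta .
\end{equation}
If $S\subset T$, then $Z_j(S)$ is an induced subgraph of $Z_j(T)$. The graph $Z_0(S)$ contains the Dirac measures at points of $S$, and $Z_j(S)=\emptyset$ for $j>k$. So we may define
\[
j(S):=\max\{j\mid Z_j(S)\ne\emptyset\}\in\{0,\dots,k\},\qquad Z(S):=Z_{j(S)}(S).
\]
Clearly $j(S)\le j(T)$ for $S\subset T$.

\begin{lem}\label{lem:ramsey}
Let $j=j(S)$.
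\begin{enumerate}
\item[(1)] Every $\mu\in Z(S)$ satisfies $|c_\mu|^2>t_j-\delta$. In particular, (\ref{eq:adjacent}) holds for $\mu'=\mu$.
\item[(2)] $Z(S)$ does not contain $M$ distinct, pairwise nonadjacent vertices.
\end{enumerate}
\end{lem}
\begin{proof}
(1) holds because $\mu\notin Z_{j+1}(S)$.

Suppose that (2) fails. Divide $[-1,1]$ into $2N$ intervals of length $1/N$, and color each pair $\{\mu,\mu'\}$ of the $M$ vertices by an interval containing $\langle c_\mu,c_{\mu'}\rangle$. By Ramsey's theorem \cite{GRS}, a complete graph on $q^{qN}$ vertices whose edges have $q\ge2$ colors contains a monochromatic complete graph on $N$ vertices. So there are pairwise nonadjacent $\mu_1,\dots,\mu_N\in Z(S)$ and $s\in[-1,1]$ such that the vectors $c_i:=c_{\mu_i}$ satisfy
\[
|\langle c_i,c_l\rangle-s|\le1/N\qquad(i\ne l).
\]
We show that $\mu:=\frac1N\sum_i\mu_i$ lies in $Z_{j+1}(S)$, which contradicts $j=j(S)$. First,
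\[
|c_\mu|^2\le\frac1Nt_j+\frac{N-1}N(t_j-2\delta)\le t_{j+1}.
\]
Next, let $e\in B^n$, $x_i:=\langle c_i-c_\mu,e\rangle$ and $\xi:=\sum_ix_i^2$. Since $\sum_ix_i=0$, we have $\xi=\langle\sum_ix_ic_i,e\rangle$ and
\[
\xi^2\le\Bigl|\sum_ix_ic_i\Bigr|^2=\sum_{i,l}x_ix_l\bigl(\langle c_i,c_l\rangle-s\bigr)\le2\xi+\frac1N\Bigl(\sum_i|x_i|\Bigr)^2\le3\xi .
\]
Thus $\xi\le3$, and
\[
\int\langle u-c_\mu,e\rangle^2d\mu=\frac1N\sum_i\int\langle u-c_i,e\rangle^2d\mu_i+\frac\xi N\le\frac{3(j+1)}N .\qedhere
\]
\end{proof}

Let $\alpha(S)$ be the largest number of pairwise nonadjacent vertices of $Z(S)$, and let $\beta(S)$ be the number of connected components of this graph. Then $1\le\beta(S)\le\alpha(S)<M$. Put
\[
\psi(S):=2\alpha(S)-\beta(S)\in\{1,\dots,2M\}.
\]

\begin{lem}\label{lem:components}
Let $S\subset T$ and $j(S)=j(T)$. Then $\psi(S)\le\psi(T)$. If equality holds, the inclusion $Z(S)\subset Z(T)$ induces a bijection on connected components.
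\end{lem}
\begin{proof}
Suppose that $p$ components of $Z(T)$ meet $Z(S)$ and $q$ components do not. Then $p\le\beta(S)$ and $\beta(T)=p+q$. A set of pairwise nonadjacent vertices of $Z(S)$ can be enlarged by one vertex from each of the latter $q$ components, so $\alpha(T)\ge\alpha(S)+q$. Hence
\[
\psi(T)-\psi(S)\ge q+(\beta(S)-p)\ge0,
\]
and $\psi(T)=\psi(S)$ forces $q=0$ and $p=\beta(S)$.
\end{proof}

Order $\Z^3$ lexicographically, and define
\begin{equation}\label{eq:phi}
\phi:\mca P_n(V)\to\Z^3;\qquad S\mapsto\bigl(j(S),\,\psi(S),\,\lceil\sharp S/(2k)\rceil\bigr).
\end{equation}
By lemma \ref{lem:components}, $\phi$ satisfies the hypothesis of lemma \ref{lem:glue}. In 4.2 and 4.3 we fix a nonempty fiber $\mca Q$ of $\phi$, and write $j$ for the value of $j(S)$ on $\mca Q$. Flags in $\mca Q$ have degree at most $2k-1$.

\subsection{From flags to joins}

For an induced subgraph $Y\subset Z_j(V)$, let $J(Y)$ be the join of $k$ copies of $Y$. This is the simplicial complex with vertex set $\{1,\dots,k\}\times Y$ in which a set $\tau$ is a simplex if, for each $i$, the set $\{\mu\mid(i,\mu)\in\tau\}$ is empty, a single vertex, or an edge of $Y$. A simplex has at most $2k$ vertices. We put $J:=J(Z_j(V))$, and denote augmented oriented simplicial chains over $\Q$ by $\tilde C_*$.

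If $Y$ is nonempty and connected, then
\begin{equation}\label{eq:join}
\tilde H_m(J(Y);\Q)=0\qquad(m\le2k-2).
\end{equation}
This is the usual connectivity of joins \cite{Mi}. Indeed, when chains are graded by the number of vertices, $\tilde C_*(J(Y))$ is the $k$-th tensor power of $\tilde C_*(Y)$. The homology of the latter is concentrated in grade $2$. So the homology of the tensor power is concentrated in grade $2k$, which is degree $2k-1$.

\begin{lem}\label{lem:tojoin}
There is a chain map $g:C_*(\mca Q)\to\tilde C_*(J)$ such that $g(S_0\cdots S_m)\in\tilde C_m(J(Z(S_m)))$ for every nonempty flag.
\end{lem}
\begin{proof}
A \textit{lift} of a nonempty flag $S_0\cdots S_m$ is a word $(S_0,Y_0)\cdots(S_m,Y_m)$, where $Y_i$ is a component of $Z(S_i)$ and $Y_0\subset\dots\subset Y_m$. The lifts of all flags, together with the empty word, span a chain complex $\hat C_*$. By lemma \ref{lem:components}, any one of the $Y_i$ can be prescribed arbitrarily, and it determines the lift. So for $m\ge1$, deletion of the $i$-th letter is a bijection from the lifts of a flag to the lifts of its $i$-th face. Therefore the transfer map $C_*(\mca Q)\to\hat C_*$, which sends each flag to the arithmetic mean of its lifts, is a chain map.

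It remains to construct a chain map $\hat g:\hat C_*\to\tilde C_*(J)$ which sends each lift $\hat\sigma=(S_0,Y_0)\cdots(S_m,Y_m)$ into $\tilde C_m(J(Y_m))$. Suppose that this is done in degrees less than $m$, where $m\ge0$. Then $\hat g(\partial\hat\sigma)$ is a cycle in $\tilde C_{m-1}(J(Y_m))$, and $m-1\le2k-2$. By (\ref{eq:join}) it bounds a chain in $J(Y_m)$, which we take as $\hat g(\hat\sigma)$.
\end{proof}

\subsection{From measures to points}

For a vertex $x=(i,\mu)$ of $J$, we write $i_x:=i$, $\mu_x:=\mu$ and $c_x:=c_\mu$.

\begin{lem}\label{lem:topoints}
There is a chain map $h:\tilde C_*(J)\to W_*(V)$ with the following property. If $\sigma$ is an oriented simplex of $J$ and $v_0\cdots v_m$ occurs in $h(\sigma)$, then there are vertices $x_0,\dots,x_m$ of $\sigma$, not necessarily distinct, such that
\begin{enumerate}
\item[(i)] $i_{x_0}\le\dots\le i_{x_m}$,
\item[(ii)] $v_l\in\supp\mu_{x_l}$ for $0\le l\le m$,
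\item[(iii)] $\langle u(v_{l-1}),u(v_l)\rangle\ge\langle c_{x_{l-1}},c_{x_l}\rangle-2\delta$ for $1\le l\le m$.
\end{enumerate}
\end{lem}
\begin{proof}
\textbf{Step 1.} We introduce an auxiliary simplicial complex $J'$. Its vertices are the pairs $(x,\tau)$, where $\tau$ is a simplex of $J$ and $x\in\tau$. A finite set of such pairs is a simplex of $J'$ if any two of its members $(x,\tau)$, $(y,\tau')$ satisfy
\[
x,y\in\tau\cap\tau',\qquad\text{and}\qquad\tau\subset\tau'\ \text{ or }\ \tau'\subset\tau .
\]
For a nonempty simplex $\sigma$ of $J$, let $J'(\sigma)$ be the full subcomplex on the vertices $(x,\tau)$ with $\tau\subset\sigma$.

The map $(x,\tau)\mapsto(x,\sigma)$ sends $J'(\sigma)$ onto one of its simplices. The union of any simplex of $J'(\sigma)$ with its image is again a simplex, so this map is homotopic to the identity. Hence $J'(\sigma)$ is contractible. By the acyclic carrier theorem \cite[\S13]{Mu}, there is a chain map $h':\tilde C_*(J)\to\tilde C_*(J')$ with $h'(\sigma)\in\tilde C_*(J'(\sigma))$ for all $\sigma$.

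\textbf{Step 2.} We choose a point $\lambda(x,\tau)\in\supp\mu_x$ for each vertex of $J'$. We proceed by induction on $\sharp\tau$, and for each $\tau$ we treat the vertices $x\in\tau$ one after another. The requirement on $\lambda(x,\tau)$ is that
\begin{equation}\label{eq:generic}
\bigl|\langle u(\lambda(x,\tau))-c_x,\,e\rangle\bigr|\le\delta
\end{equation}
for each of the following vectors $e\in B^n$:
\begin{itemize}
\item $e=c_y$, where $y\in\tau$;
\item $e=u(\lambda(y,\tau'))$, where $y\in\tau'\subset\tau$ and $\lambda(y,\tau')$ has already been chosen.
\end{itemize}
There are at most $2k+2k\cdot2^{2k-1}\le2k4^k$ such vectors. By Chebyshev's inequality, each of them excludes a set of $\mu_x$-measure at most $\var(\mu_x)/\delta^2\le3k^3/N$. Since $6k^44^k<N$, a choice is possible.

Let $(x,\tau)$ and $(y,\tau')$ be distinct vertices of a simplex of $J'$. We may assume that $\tau'\subset\tau$ and that $\lambda(y,\tau')$ was chosen first. Apply (\ref{eq:generic}) to $(x,\tau)$ with $e=u(\lambda(y,\tau'))$. Then apply it to $(y,\tau')$ with $e=c_x$, which is allowed because $x\in\tau'$. This gives
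\begin{equation}\label{eq:pair}
\bigl\langle u(\lambda(x,\tau)),u(\lambda(y,\tau'))\bigr\rangle\ge\bigl\langle c_x,u(\lambda(y,\tau'))\bigr\rangle-\delta\ge\langle c_x,c_y\rangle-2\delta .
\end{equation}

\textbf{Step 3.} Choose a total order on the vertices of $J'$ for which $(x,\tau)\mapsto i_x$ is nondecreasing. Write each simplex of $J'$ as an increasing word, orient it accordingly, and apply $\lambda$ to every letter. This defines a chain map $\tilde C_*(J')\to W_*(V)$. Let $h$ be its composition with $h'$. Properties (i) and (ii) hold by construction, and (iii) follows from (\ref{eq:pair}).
\end{proof}

\begin{prop}\label{prop:fiber}
$h\circ g$ is a selection on $\mca Q$. If $\sigma$ is a nonempty flag in $\mca Q$ and $w$ occurs in $h(g(\sigma))$, then $\ell(w)\le2\sqrt2\,k+6$.
\end{prop}
\begin{proof}
Let $\sigma=S_0\cdots S_m$ and $w=v_0\cdots v_m$. By lemmas \ref{lem:tojoin} and \ref{lem:topoints}, there are vertices $x_0,\dots,x_m$ of one simplex of $J(Z(S_m))$ which satisfy (i)--(iii). By (ii), $w$ is a word in $S_m$. So $h\circ g$ is a selection.

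Put $d_\pm:=\sqrt{2\pm2t_j+8\delta}$. Since $0\le t_j\le1$, we have $0<d_-\le d_+$. For every $l$ we have $\langle c_{x_{l-1}},c_{x_l}\rangle\ge-t_j$, so (iii) gives
\[
|u(v_l)-u(v_{l-1})|\le d_+ .
\]
If $i_{x_{l-1}}=i_{x_l}$, then $\mu_{x_{l-1}}$ and $\mu_{x_l}$ are equal or adjacent in $Z(S_m)$. In this case $\langle c_{x_{l-1}},c_{x_l}\rangle>t_j-2\delta$ by (\ref{eq:adjacent}) and lemma \ref{lem:ramsey} (1), and (iii) gives
\[
|u(v_l)-u(v_{l-1})|\le d_- .
\]
The word $w$ has fewer than $2k$ steps, and by (i) the index $i_{x_l}$ changes in fewer than $k$ of them. Therefore
\[
\ell(w)\le k(d_-+d_+)\le k\sqrt{2(d_-^2+d_+^2)}=2\sqrt2\,k\sqrt{1+4\delta}\le2\sqrt2\,k+4\sqrt2 .\qedhere
\]
\end{proof}

\subsection{Proof of theorem \ref{thm:asymptotic}}

Apply proposition \ref{prop:fiber} to every fiber of the map (\ref{eq:phi}), and glue the resulting selections by lemma \ref{lem:glue} to a selection $f$ on $\mca P_n(V)$.

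Let $\sigma$ be a flag of degree $n$. Along $\sigma$, the pair $(j(S),\psi(S))$ is lexicographically nondecreasing, so it changes at most $2M(k+1)-1$ times. The third component of $\phi$ changes at most $n/(2k)$ times. Hence $\sigma$ has at most $n/(2k)+2M(k+1)$ nonempty pieces. By (\ref{eq:concat}), every word $w$ occurring in $f(\sigma)$ satisfies
\[
\per(w)\le(2\sqrt2\,k+8)\Bigl(\frac n{2k}+2M(k+1)\Bigr)=\Bigl(\sqrt2+\frac4k\Bigr)n+A_k .
\]
This proves the first assertion.

There is an absolute constant $C$ such that $\log\log A_k\le Ck$ for all $k$. For large $n$, take $k:=\lfloor(\log\log n)/(2C)\rfloor$. Then $A_k\le\exp\sqrt{\log n}$, and the second assertion follows. \qed

\section{Existence of a short trajectory}

We now prove (B). Together with propositions \ref{prop:low}, \ref{prop:explicit} and theorem \ref{thm:asymptotic}, it yields theorem \ref{mainthm}.

\begin{thm}\label{thm:billiard}
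$\Omega$ carries a periodic billiard trajectory with at most $n+1$ bounce times and length at most $\kappa_nr(\Omega)$.
\end{thm}

Put $r:=r(\Omega)$, choose $x_0\in\Omega$ with $\dist(x_0,F)=r$, and fix $\ep>0$. Take a cube $Q$ which contains $\bar\Omega$ in its interior, and triangulate it by affine simplices of diameter at most $\ep$. Let $V$ be the set of vertices. Let $\mca K\subset\mca P_n(V)$ be the family of vertex sets of simplices, and let $\mca K'\subset\mca K$ correspond to the simplices in $\partial Q$. Then $C_*(\mca K)$ is the augmented chain complex of the barycentric subdivision. Let $\zeta\in C_n(\mca K)$ be the fundamental chain of $Q$, so that $\partial\zeta\in C_{n-1}(\mca K')$.

For $v\in V$, let $p(v)$ be a point of $F$ nearest to $v$. Note that $p(v)=v$ if $v\in\partial Q$. Define
\[
u:V\to B^n;\qquad v\mapsto(p(v)-v)/r .
\]
Choose a selection $f$ as in definition \ref{defn:kappa}, with $L=\kappa_n+\ep$.

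Let $w=v_0\cdots v_m$ be a word in $V$ with $0\le m\le n$, and let $t=(t_0,\dots,t_m)$ be a point of the standard simplex $\Delta^m$. Let $\varphi_{w,t}:S^1\to\R^n$ be the step function which equals $p(v_i)$ on $[t_0+\dots+t_{i-1},\,t_0+\dots+t_i)$. Define $\Gamma_w,A_w:\Delta^m\to\Lambda$ by
\[
\Gamma_w(t)(s):=(n+1)\int_s^{s+1/(n+1)}\varphi_{w,t}(s')\,ds',\qquad A_w(t):=\sum_{i=0}^mt_i\,p(v_i).
\]
The derivative of the loop $\Gamma_w(t)$ at $s$ is
\begin{equation}\label{eq:derivative}
(n+1)\Bigl(\varphi_{w,t}\bigl(s+\tfrac1{n+1}\bigr)-\varphi_{w,t}(s)\Bigr).
\end{equation}
It is bounded uniformly in $w,t,s$, and as an element of $L^2$ it depends continuously on $t$. So $\Gamma_w$ and $A_w$ are singular simplices in $\Lambda$. Passing to the $i$-th face corresponds to deleting $v_i$. Hence they define chain maps $\Gamma$ and $A$, in degrees $0,\dots,n$, from $W_*(V)$ to the rational singular chains of $\Lambda$.

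\begin{lem}\label{lem:loops}
Let $w$ occur in $f(\zeta)$, and let $t\in\Delta^n$. Then $\Gamma_w(t)\in X$, and
\[
|\Gamma_w(t)|\le L_\ep:=(\kappa_n+\ep)r+(n+1)\ep .
\]
\end{lem}
\begin{proof}
Some $t_i$ is at least $1/(n+1)$, and then $\Gamma_w(t)$ passes through $p(v_i)\in F$.

By (\ref{eq:derivative}), the length of $\Gamma_w(t)$ is at most the total variation of $\varphi_{w,t}$ on the circle. Put $v_{n+1}:=v_0$. Since $p(v)=ru(v)+v$, this variation is at most
\[
\sum_{i=0}^n|p(v_{i+1})-p(v_i)|\le r\per(w)+\sum_{i=0}^n|v_{i+1}-v_i| .
\]
All $v_i$ are vertices of one simplex, because $f$ is a selection. So the last sum is at most $(n+1)\ep$.
\end{proof}

\begin{lem}\label{lem:degree}
The chain $z:=A(f(\zeta))$ satisfies condition (i) of corollary \ref{cor:criterion}.
\end{lem}
\begin{proof}
Let $\iota$ send a flag $S_0\cdots S_m$ in $\mca K$ to the affine simplex spanned by the barycenters of $S_0,\dots,S_m$. Both $\iota$ and $A\circ f$ are augmentation preserving chain maps, and both send this flag to a chain in the convex hull of $S_m\cup p(S_m)$. By the acyclic carrier theorem, they are joined by a chain homotopy carried by the same convex hulls. For $S_m\in\mca K'$ the convex hull lies in $\partial Q\subset F$. So $\partial z$ lies in $\partial Q$, and $z$ is homologous to $\iota(\zeta)$ modulo $\partial Q$. The chain $\iota(\zeta)$ represents a generator of $H_n(\R^n,\R^n\setminus\{x_0\};\Q)$.
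\end{proof}

\begin{proof}[Proof of theorem \ref{thm:billiard}]
The homotopies $(1-\theta)\Gamma_w+\theta A_w$, $0\le\theta\le1$, are compatible with faces. Their prism operator $P$ satisfies $\partial P+P\partial=A-\Gamma$. Thus $y:=P(f(\zeta))$ satisfies
\[
\partial y-z=-\Gamma(f(\zeta))-P(f(\partial\zeta)).
\]
The first chain on the right lies in $X$ by lemma \ref{lem:loops}. If $w$ occurs in $f(\partial\zeta)$, its letters are vertices of a simplex in $\partial Q$ and are fixed by $p$. All loops of the homotopy associated with $w$ then stay in this simplex. So the second chain lies in $X$ as well.

Since $A_w(t)$ is a constant loop, the loops in the homotopies which make up $y$ have length at most $L_\ep$ and a common Lipschitz constant. Apply lemma \ref{lem:reparam} to this set of loops. The map $R$ fixes constant loops and sends loops in $X$ to loops in $X$. Hence $R_*y$ is a chain in $\Lambda^{L_\ep+\ep}$, and $\partial R_*y-z$ lies in $X$.

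Now use corollary \ref{cor:criterion} with $a=r/2$ and $b=L_\ep+\ep$; here $b>a$ because $\kappa_n\ge1$. We obtain a periodic billiard trajectory with at most $n+1$ bounce times and length in $[r/2,L_\ep+\ep]$. Let $\ep\to0$, and apply lemma \ref{lem:compact} to a subsequence along which the lengths converge.
\end{proof}

\section{Domains without short trajectories}

In this section we prove theorem \ref{thm:lower}. Divide $\R^n$ into $n+1$ cones according to the nearest vertex of a regular simplex. Our domain is a neighborhood of the walls between these cones, whose thickness decreases slowly away from the origin. We will see that a periodic trajectory has to bounce near each of the $n+1$ cones.

Identify $\R^n$ with $H:=\{(x_0,\dots,x_n)\in\R^{n+1}\mid\sum_ix_i=0\}$. Let $e_i\in H$ be the orthogonal projection of the $i$-th coordinate vector. Then $\langle x,e_i\rangle=x_i$ for $x\in H$, and for $i\ne l$,
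\[
|e_i|^2=\frac n{n+1},\qquad\langle e_i,e_l\rangle=-\frac1{n+1},\qquad|e_i-e_l|=\sqrt2 .
\]
For $x\in H$, let $x'\ge x''$ be its two largest coordinates, counted with multiplicity. Fix $0<\theta<1/10$, and put
\[
G(x):=(1+\theta)x'-x''.
\]
The function $G$ is piecewise linear, positively homogeneous and $3$-Lipschitz. Since $G(x)\ge\theta x'>0$ for $x\ne0$, it tends to $\infty$ as $|x|\to\infty$. Let $\tilde G$ be the convolution of $G$ with a smooth probability density on $H$ supported in the ball of radius $\theta$ about $0$. Then $|\tilde G-G|\le3\theta$. Define
\[
\Omega_\theta:=\{x\in H\mid\tilde G(x)<1\}.
\]

\begin{lem}\label{lem:domain}
$\Omega_\theta$ is a star-shaped bounded domain with smooth boundary, and $r(\Omega_\theta)\le(1+3\theta)\sqrt{n/(n+1)}$.
\end{lem}
\begin{proof}
$\Omega_\theta$ is bounded and contains $0$. Euler's identity $\langle\nabla G(y),y\rangle=G(y)$ holds almost everywhere, and it implies $\langle\nabla\tilde G(x),x\rangle\ge\tilde G(x)-3\theta$. This is positive when $\tilde G(x)=1$. So $1$ is a regular value of $\tilde G$, and each ray from $0$ meets $\tilde G^{-1}(1)$ exactly once.

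Let $x\in H$, and choose $i$ with $x_i=x'$. For $t\ge0$, the $i$-th coordinate of $x+te_i$ exceeds all the others by at least $t$, so $G(x+te_i)\ge t$. Hence $x+(1+3\theta)e_i\notin\Omega_\theta$.
\end{proof}

\begin{lem}\label{lem:long}
Every periodic billiard trajectory $\gamma$ on $\Omega_\theta$ satisfies
\[
|\gamma|\ge\frac{\sqrt2\,(n+1)(1-9\theta)}{1+\sqrt2\,(n+1)\theta}.
\]
\end{lem}
\begin{proof}
Fix $l\in\{0,\dots,n\}$. If the coordinates of $y\in H$ are distinct, with $y_i=y'$ and $y_j=y''$, then $\nabla G(y)=(1+\theta)e_i-e_j$. Therefore
\begin{equation}\label{eq:drift}
i\ne l\implies\langle\nabla G(y),e_l\rangle\le-\frac\theta{n+1}<0 .
\end{equation}
The set $\mca B$ is nonempty, and integration of (\ref{eq:jump}) gives $\sum_{t\in\mca B}c_t\nu(\gamma(t))=0$. Since $\nu$ is a positive multiple of $\nabla\tilde G$, some bounce point $q^l$ satisfies $\langle\nabla\tilde G(q^l),e_l\rangle\ge0$. By (\ref{eq:drift}), there is a point $y^l$ with $|y^l-q^l|\le\theta$ whose largest coordinate is the $l$-th. As $G(y^l)\ge\tilde G(q^l)-6\theta=1-6\theta$, we get
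\begin{equation}\label{eq:gap}
y^l_l-y^l_j\ge1-6\theta-\theta y^l_l\qquad(j\ne l).
\end{equation}

Choose $q^l$ and $y^l$ in this way for every $l$. For $j\ne l$,
\begin{equation}\label{eq:twogaps}
(y^l_l-y^l_j)+(y^j_j-y^j_l)=\langle y^l-y^j,e_l-e_j\rangle\le\sqrt2\,\bigl(|q^l-q^j|+2\theta\bigr).
\end{equation}
Both terms on the left are nonnegative, and $|q^l-q^j|\le|\gamma|/2$. Hence $y^l_l-y^l_j\le|\gamma|+1$ for all $j$. Averaging over $j$ gives $y^l_l\le|\gamma|+1$. We insert this into (\ref{eq:gap}) and use (\ref{eq:twogaps}) once more, to obtain
\[
|q^l-q^j|\ge\sqrt2\,\bigl(1-\theta(7+|\gamma|)\bigr)-2\theta\ge\sqrt2\,\bigl(1-\theta(9+|\gamma|)\bigr)\qquad(j\ne l).
\]
The closed curve $\gamma$ passes through all of $q^0,\dots,q^n$. Thus
\[
|\gamma|\ge\sqrt2\,(n+1)\bigl(1-\theta(9+|\gamma|)\bigr),
\]
which is equivalent to the assertion.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:lower}]
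Lemmas \ref{lem:domain} and \ref{lem:long} give a lower bound for $|\gamma|/r(\Omega_\theta)$ which is independent of $\gamma$. As $\theta\to0$, it tends to $\sqrt2\,(n+1)\sqrt{(n+1)/n}=s_n$.
\end{proof}

\section*{Appendix: proofs of lemmas \ref{lem:compact} and \ref{lem:reparam}}

\begin{proof}[Proof of lemma \ref{lem:compact}]
Allowing repeated times and zero coefficients, we write (\ref{eq:jump}) as
\[
\ddot\gamma_i=-\sum_{l=1}^mc_{i,l}\,\nu(\gamma_i(t_{i,l}))\,\delta_{t_{i,l}},\qquad\gamma_i(t_{i,l})\in\partial\Omega,\quad0\le c_{i,l}\le2|\gamma_i| .
\]
Along a subsequence, $t_{i,l}\to t_l$, $c_{i,l}\to c_l$, and $\gamma_i$ converges uniformly to a loop $\gamma$ in $\bar\Omega$. Then $\gamma(t_l)\in\partial\Omega$ and $\ddot\gamma=-\sum_lc_l\nu(\gamma(t_l))\delta_{t_l}$. On a compact interval which avoids all $t_l$, the maps $\gamma_i$ are eventually affine, so $\gamma$ is affine there with speed $L$. At each $t_l$ the jump of $\dot\gamma$ is normal to $\partial\Omega$, and the speed is unchanged. If the jump is nonzero, this is the law of reflection. If it is zero, $\gamma$ is affine near $t_l$, and we do not count $t_l$ as a bounce time.
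\end{proof}

\begin{proof}[Proof of lemma \ref{lem:reparam}]
For $\gamma\in\mca L$, put
\[
\rho_\gamma(t):=\frac1{|\gamma|+\ep}\int_0^t\bigl(|\dot\gamma(s)|+\ep\bigr)ds,\qquad R\gamma:=\gamma\circ\rho_\gamma^{-1}.
\]
The maps $\rho_\gamma$ are homeomorphisms of $[0,1]$ with a common bi-Lipschitz constant. The derivative of $R\gamma$ is $\eta_\gamma\circ\rho_\gamma^{-1}$, where
\[
\eta_\gamma(t):=(|\gamma|+\ep)\frac{\dot\gamma(t)}{|\dot\gamma(t)|+\ep}.
\]
Since $|\eta_\gamma(t)|<L+\ep$ almost everywhere, $R\gamma\in\Lambda^{L+\ep}$.

Let $\gamma_i\to\gamma$ in $\mca L$. Then $\eta_{\gamma_i}\to\eta_\gamma$ in $L^2$, and $\rho_{\gamma_i}^{-1}\to\rho_\gamma^{-1}$ uniformly. The operators $\eta\mapsto\eta\circ\rho_{\gamma_i}^{-1}$ on $L^2$ are uniformly bounded. They converge to $\eta\mapsto\eta\circ\rho_\gamma^{-1}$ on continuous functions, and hence strongly. So the derivative of $R\gamma_i$ converges in $L^2$ to that of $R\gamma$. Since also $R\gamma_i(0)=\gamma_i(0)\to\gamma(0)$, the map $R$ is continuous.
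\end{proof}

\end{document}
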